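# Poisson Statistics and a Dimensional Crossover in a Disordered Interacting Gain-Loss Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical studies indicate that strongly disordered, interacting non-Hermitian chains have uncorrelated complex eigenvalues. We prove this for the gain-loss chain when the disorder $h$ is at least a fixed power of the length $L$, and we determine where the statement stops being true. Let $\mathcal N$ be the dimension of the half-filled sector, $t$ the hopping and $\gamma$ the gain-loss rate, and put $h_c=(\gamma t^2L\mathcal N)^{1/3}$. For $h\ll h_c$, a single sample has two-dimensional Poisson statistics. Its complex spacing ratio is uniform on the disc, and its smoothed dissipative spectral form factor has no ramp on the Heisenberg scale. For $h_c\ll h\ll\mathcal N/L$ the statistics are one-dimensional Poisson, although the spectrum remains complex. At $h\asymp h_c$ we obtain the crossover law explicitly. No assumption on level statistics is used.

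## I. Introduction

The absence of level repulsion is a standard signature of many-body localization [1]. Hamazaki, Kawabata and Ueda [2] carried this diagnostic over to non-Hermitian chains. Two tools adapted to complex spectra followed: the complex spacing ratio (CSR) [3] and the dissipative spectral form factor (DSFF) [4]. Ghosh, Gupta and Kulkarni [5] computed both for three interacting chains with up to 18 sites. For the gain-loss chain, their model II, they found class $\mathrm{AI}^\dagger$ statistics at weak disorder and two-dimensional (2D) Poisson statistics at strong disorder.

The random-matrix benchmarks have since been obtained analytically, including the $\mathrm{AI}^\dagger$ form factor and joint density [6] and exact spacing-ratio distributions [7]. For the chains themselves, the evidence has remained numerical. This includes a crossover between 1D and 2D Poisson statistics seen at weak imaginary disorder in an XXZ chain [8].

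The closest rigorous work concerns Hermitian or classical systems. Imbrie's diagonalization [9] assumes limited level attraction; see [10] for an amended and extended version. De Roeck, Giacomin, Huveneers and Prośniak [11] diagonalize resonance-free chains without that assumption. Poisson statistics are known for the quantum sun model [12] and, as the local random energy model (REM) property, for classical spin systems [13].

These results do not address the difficulty specific to the gain-loss chain. Its randomness is real and its imaginary potential is deterministic. Without hopping, its spectrum lies exactly on horizontal lines. Planar statistics must therefore be generated by the hopping, and cannot be inherited from the classical model.

Here we prove that they are. To our knowledge this is the first proof of 2D Poisson statistics for an interacting non-Hermitian chain. We also find a threshold $h_c\asymp L^{1/6}2^{L/3}$ beyond which the 2D behaviour reported in [5] gives way to 1D behaviour. The disorder in our theorems grows with $L$, and fixed disorder is not covered.

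Three ingredients come from earlier work:

- The diagonalization is a simplified non-Hermitian version of the schemes in [9,11]. The left-right expansion of energy denominators follows [11].
- The use of nearly orthogonal configurations comes from [13].
- The fact that independent displacements produce a Poisson process is classical [14].

Section II defines the model, Sec. III states the results, and Sec. IV gives an outlook. The appendices contain the proofs.

## II. Model

We take hard-core bosons at half filling on a ring of even length $L$:

$$
H=\sum_{i=1}^L\Big[-t\big(\hat c_i^\dagger\hat c_{i+1}+\hat c_{i+1}^\dagger\hat c_i\big)+\big(hu_i+\mathrm i\gamma(-1)^i\big)\hat n_i+V\hat n_i\hat n_{i+1}\Big].\tag{1}
$$

The $u_i$ are independent and uniform on $[-1,1]$. The real parameters $t\ne0$, $\gamma>0$ and $V$ are arbitrary and fixed. Put $\mathcal N=\binom L{L/2}$ and $h_c=(\gamma t^2L\mathcal N)^{1/3}$. Throughout, $L\to\infty$ and $h=h(L)$ satisfies

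$$
h\ge L^{300},\qquad hL/\mathcal N\to0,\qquad (h_c/h)^3\to\lambda\in[0,\infty].\tag{2}
$$

The exponent 300 is not optimized. For polynomial $h$, the hopping is exponentially larger than the level spacing. Constants $c,C$ do not depend on $L$ or $h$.

Basis states are configurations $\sigma\in\{0,1\}^L$ with $L/2$ particles. With $\Delta_i=u_i-u_{i+1}$, define

$$
M_\sigma=\sum_i(-1)^i\sigma_i,\qquad
X^0_\sigma=\frac1{\sqrt L}\sum_i(2\sigma_i-1)u_i,\qquad
Y^0_\sigma=-\frac1{L^2}\sum_i\frac{(-1)^i(\sigma_i-\sigma_{i+1})}{\Delta_i^2}.
$$

Let $G$ be the event that $|\Delta_i|\ge L^{-2}$ and $\big||\Delta_i|-|\Delta_{i+1}|\big|\ge L^{-2}$ for all $i$. Its complement is a union of $L$ events, each involving three sites and having probability $O(L^{-2})$.

## III. Results

We first describe the shape of the spectrum.

**Proposition 1.** *There are an event $\Omega\subset G$ with $\mathbb P(\Omega)\to1$ and real functions $X_\sigma,Y_\sigma$ of $u\in\mathbb R^L$ with the following properties. The remainders $X_\sigma-X_\sigma^0$ and $Y_\sigma-Y_\sigma^0$ have supremum and Lipschitz constant at most $L^{-20}$. On $\Omega$, the eigenvalues can be labelled so that*

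$$
E_\sigma=\frac h2\sum_iu_i+\mathrm i\gamma M_\sigma+\frac{h\sqrt L}2\,(X_\sigma+\mathrm i\beta Y_\sigma)+O(h^{-L/2}),\qquad \beta=\frac{4\gamma t^2L^{3/2}}{h^3}.\tag{3}
$$

The spectrum thus consists of thin horizontal strips, labelled by $M$ and spaced by $2\gamma$. A typical strip holds of order $\mathcal N_s=\mathcal N/\sqrt L$ levels. The ratio of its width to the spacing of real parts within it is of order

$$\kappa=\beta\mathcal N_s=4(h_c/h)^3.$$

### A. Dissipative spectral form factor

For one sample and $\tau\in\mathbb R^2$, the DSFF is

$$
K(\tau)=\frac1{\mathcal N}\Big|\sum_\sigma e^{-\mathrm i(\tau_1\operatorname{Re}E_\sigma+\tau_2\operatorname{Im}E_\sigma)}\Big|^2 .
$$

When $\lambda=\infty$, the inverse level spacing is of order $\tau_H=\big(h\mathcal N/(\gamma t^2L^3)\big)^{1/2}$. We average $K$ over a time window that vanishes at the origin, which removes the initial peak.

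**Theorem 1.** *Let $\lambda=\infty$. Let $f\in C_c^\infty(\mathbb R^2)$ be real and nonzero with $\int f=0$, and put $w=|\hat f|^2/\int|\hat f|^2$. Then*

$$
\int K(\tau_H\tau)\,w(\tau)\,d^2\tau\to1\quad\text{in probability.}
$$

By dilating $f$, the window can be placed at any fixed fraction of $\tau_H$. A Ginibre ramp $1-e^{-|\tau|^2/4}$ [4] would give a value strictly below one.

### B. Complex spacing ratio

Let $z_1,z_2,\dots$ be the differences $E_\alpha-E_\sigma$, $\alpha\neq\sigma$, ordered by modulus. For fixed $k\geq1$, let $\mathfrak m_k$ be the empirical distribution, over all $\sigma$ in one sample, of

$$
(z_1/z_{k+1},\dots,z_k/z_{k+1}).\tag{4}
$$

Thus $\mathfrak m_1$ is the distribution of the CSR $\xi=z_1/z_2=re^{\mathrm i\theta}$. Together, the $\mathfrak m_k$ determine the local statistics up to scale and rotation.

To describe the crossover, take the following independent objects:

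- a unit-rate Poisson process $\Gamma=(\Gamma_j)$ on $(0,\infty)$;
- a unit-rate Poisson process $(x_j)_{j\ge1}$ on $\mathbb R$;
- a variable $U$, uniform on $(0,1)$.

Let $\nu_\Gamma$ be the law, given $\Gamma$, of $\sum_j\epsilon_j\Gamma_j^{-2}$. Here the $\epsilon_j$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Given all of the above, draw $\eta_0,\eta_1,\dots$ independently from $\nu_\Gamma$, and set

$$
\Pi_\lambda=\Big\{x_j+\mathrm i\,\frac{8\sqrt3}{\pi}\,\lambda\,U\,(\eta_j-\eta_0):\ j\ge1\Big\}.\tag{5}
$$

**Theorem 2.** *Assume (2) and fix $k$.*

1. *If $\lambda=\infty$, then $\mathfrak m_k$ converges weakly, in probability, to the law of (4) for a homogeneous planar Poisson process. In particular, $\xi$ becomes uniform on the unit disc, $\langle r\rangle\to2/3$ and $\langle\cos\theta\rangle\to0$.*
2. *If $0<\lambda<\infty$, then $\mathfrak m_k$ converges in distribution to the conditional law, given $\Gamma$, of (4) for $\Pi_\lambda$.*
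3. *If $\lambda=0$, then $\mathfrak m_k$ converges weakly, in probability, to the law of (4) for a Poisson process on the real line. In particular, $\xi$ becomes uniform on $[-1,1]$ and $\langle r\rangle\to1/2$.*

The disorder-averaged histograms considered in [5] converge as well, by bounded convergence. The process $\Gamma$ records the few bonds with $|\Delta_i|\sim1/L$, which set the transverse profile of every strip.

## IV. Conclusions and Outlook

For $L^{300}\le h\ll h_c$, the 2D Poisson behaviour of the gain-loss chain is a theorem, for every interaction strength and for a single typical sample. The upper limit $h_c$ is sharp, and (5) describes what happens there. For $L=18$, $t=1$ and $\gamma=0.1$, the formula gives $h_c\approx44$, above the range $h\le14$ studied in [5]. Our asymptotic results make no quantitative claim at that size.

Fixed disorder requires control of resonant regions and remains open for this chain. So do the random-matrix regime and the long-range model of [5].

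## Appendix A: Diagonalization

**Norms.** For functions on $[-1,1]^L$, use the submultiplicative norm $\|f\|=\sup|f|+\operatorname{Lip}f$.

An *interaction* is a family $F=(F_I)$ indexed by finite intervals $I\subset\mathbb Z$, modulo translation by $L$. Lengths above $L$ are allowed. Each $F_I$ is a number-conserving operator on the sites $[I]=I\bmod L$, with entries depending on $u$. Let $\|F_I\|$ be the maximal row sum of the norms of its entries, and put

$$\|F\|_\mu=\sum_Ie^{\mu|I|}\|F_I\|.$$

We also write $F$ for the operator $\sum_IF_I$.

If $[I]$ meets $[J]$, fix a translate of $J$ that meets $I$, and assign $[F_I,F'_J]$ to the union. Then $\|[F,F']\|_\mu\le2\|F\|_\mu\|F'\|_\mu$. Taking diagonal or off-diagonal parts does not increase the norm. Let $H_0=\sum_i(u_i+\mathrm i\gamma(-1)^i/h)\hat n_i$.

**Lemma A.** *Let $\mu\ge16$ and $0<\theta<1$. Let $D$ be diagonal with $\|D\|_\mu\le\frac14$, let $W$ be off-diagonal, and put $\mathcal E=H_0+D$. There is an off-diagonal interaction $A$ with $\|A\|_{\mu-16}\le C\theta^{-6}\|W\|_\mu$ such that, outside an event of probability at most $12L\theta$,*

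$$
A_{\sigma\sigma'}=\frac{W_{\sigma\sigma'}}{\mathcal E(\sigma)-\mathcal E(\sigma')}\quad(\sigma\ne\sigma'),\qquad\text{and hence}\qquad[A,\mathcal E]=-W.
$$

*Proof.* Fix $I$ and configurations $\sigma\ne\sigma'$ that agree off $[I]$. For each $J$ with $[J]$ meeting $[I]$, let its chosen translate protrude from $I$ by $a_J$ sites on the left and $b_J$ on the right. Then $a_J+b_J\le|J|$. For $a,b\ge0$ put

$$
d_{ab}=H_0(\sigma)-H_0(\sigma')+\sum_{a_J\le a,\ b_J\le b}\big(D_J(\sigma)-D_J(\sigma')\big).
$$

This depends on the configurations only in the enlarged interval $I_{ab}$, of length $k=|I|+a+b$. It tends to $\mathcal E(\sigma)-\mathcal E(\sigma')$ as $a,b\to\infty$.

Let $c_{ab}$ be the mixed backward difference of $1/d_{ab}$, with $1/d_{ab}$ read as zero at negative indices. Thus $c_{00}=1/d_{00}$ and $c_{a0}=(d_{a-1,0}-d_{a0})/(d_{a0}d_{a-1,0})$, and similarly for $c_{0b}$. For $a,b\ge1$ write

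$$d=d_{a-1,b-1},\quad x=d_{a,b-1}-d,\quad y=d_{a-1,b}-d,\quad w=d_{ab}-d-x-y.$$

Then

$$
c_{ab}=-\frac{w}{d_{ab}d_{a-1,b}}+\frac{x(y+w)}{d_{ab}d_{a,b-1}d}+\frac{xy}{d_{ab}d_{a-1,b}d}.
$$

The bound on $D$ gives $\|x\|\le e^{-\mu a}$, $\|y\|\le e^{-\mu b}$ and $\|w\|\le e^{-\mu(a+b)}$. In all cases, therefore, the numerators have norm at most $2e^{-\mu(a+b)}$.

Put $\theta_k=\theta8^{-k}$. In these formulas replace each factor $1/z$ by $\bar z/\max(|z|^2,\theta_k^2)$, and call the result $\tilde c_{ab}$. This function of $z$ is bounded by $\theta_k^{-1}$ and has Lipschitz constant $\theta_k^{-2}$. Each denominator has Lipschitz constant at most $2^k$ in $u$. Hence

$$\|\tilde c_{ab}\|\le C\theta^{-6}2^{21k}e^{-\mu(a+b)}.$$

Define $A$ by assigning the entries $(W_I)_{\sigma\sigma'}\tilde c_{ab}$ to $I_{ab}$. Since $2^{21}e^{-16}<\frac14$, the norm bound follows by summation.

Suppose that $|d_{ab}|\ge\theta_k$ for all $I,a,b,\sigma,\sigma'$. Then $\tilde c_{ab}=c_{ab}$. The series converges absolutely and telescopes to $1/(\mathcal E(\sigma)-\mathcal E(\sigma'))$.

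To estimate the probability of failure, choose $i$ with $\sigma_i\ne\sigma'_i$. As a function of $u_i$, $\operatorname{Re}d_{ab}$ is $\pm u_i$ plus a $\frac12$-Lipschitz function. Each condition therefore fails with probability at most $2\theta_k$. There are at most $Lk^24^k$ conditions for each $k$, and $2L\theta\sum_kk^22^{-k}=12L\theta$. ∎

**Proof of Proposition 1.** Write $H/h=H_0+D_0+W_0$, where $D_0$ is the density interaction and $W_0$ is the hopping. Set

$$\theta=L^{-3},\qquad N=\lceil\log_2L\rceil+1,\qquad\mu_j=16(N+1-j).$$

For large $L$, both $\|D_0\|_{\mu_0}$ and $\|W_0\|_{\mu_0}$ are at most $L^{48}/h$.

Given $D_j$ and $W_j$, take $A_j$ from Lemma A and define, for every $u$,

$$
Q_j=\sum_{k\ge1}\frac k{(k+1)!}\operatorname{ad}_{A_j}^kW_j,\qquad D_{j+1}=D_j+Q_j^{\rm diag},\qquad W_{j+1}=Q_j^{\rm off}.
$$

Outside the exceptional event of the lemma, conjugation by $e^{A_j}$ maps $H_0+D_j+W_j$ to $H_0+D_{j+1}+W_{j+1}$.

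Put $w_j=\|W_j\|_{\mu_j}$. By induction, $2\|A_j\|_{\mu_{j+1}}\le L^{19}w_j\le1$ and $\|Q_j\|_{\mu_{j+1}}\le L^{19}w_j^2$. Therefore

$$L^{19}w_j\le(L^{67}/h)^{2^j},\qquad\|D_j\|_{\mu_j}\le\tfrac14,\qquad w_N\le h^{-L}.$$

Let $\Omega$ be $G$ with the $N$ exceptional events removed. Then $\mathbb P(\Omega^c)=O(1/L)$. On $\Omega$, Gershgorin's theorem, applied to each connected component of discs, matches the eigenvalues of $H/h$ to the entries of $H_0+D_N$ within $2\mathcal Nh^{-L}$.

The $Q_j$ with $j\ge1$ and the terms of $Q_0$ with $k\ge3$ have total norm at most $L^{250}h^{-4}$. The term with $k=2$ has zero diagonal, because $A_0$ and $W_0$ each change the number of particles on even sites by one. On $\Omega$, the diagonal of the term with $k=1$ is

$$
\frac{t^2}{h^2}\sum_i\frac{\sigma_i-\sigma_{i+1}}{\Delta_i+V(\sigma_{i-1}-\sigma_{i+2})/h+2\mathrm i\gamma(-1)^i/h}.
$$

Divide its imaginary part by $2\gamma t^2L^2h^{-3}$. On $G$, the result differs from $Y_\sigma^0$ by a function whose supremum and Lipschitz constant are $O(L^8/h)$. After the same division, the higher terms have norm $O(L^{248}/h)$. The remainder in $X_\sigma$ has norm $O(L/h)$.

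This gives (3), with the stated bounds on $\Omega$. A bounded real Lipschitz function extends from any subset to $\mathbb R^L$ with the same bounds, which completes the proof. ∎

## Appendix B: Density of eigenvalue differences

Write $\alpha\sim\alpha'$ if $M_\alpha=M_{\alpha'}$, and let $\bar\alpha=1-\alpha$. The hypergeometric distribution shows that each strip contains $O(\mathcal N_s)$ labels. Introduce the scales

$$
s_Y=\begin{cases}\kappa^{-1/2},&\lambda=\infty,\\1,&\lambda<\infty,\end{cases}\qquad s_X=\frac1{\mathcal N_ss_Y}.
$$

Note that $s_X\le\mathcal N_s^{-1/2}$. Put $Z_\alpha=(X_\alpha,Y_\alpha)$ and $\zeta_\alpha=(X_\alpha/s_X,Y_\alpha/s_Y)$.

**Lemma B.** *(a) If $\alpha'\notin\{\alpha,\bar\alpha\}$, then $\mathbb P(G,\ Z_\alpha-Z_{\alpha'}\in B)\le L^C|B|$ for every Borel set $B\subset\mathbb R^2$.*

*(b) There are functions $p_L$, bounded and Lipschitz uniformly in $L$, such that for every bounded integrable $F$,*

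$$
\mathbb E\Big[\frac{1_G}{\mathcal N}\sum_{\alpha\sim\alpha',\ \alpha\ne\alpha'}F(\zeta_\alpha-\zeta_{\alpha'})\Big]
=\int F(x,y)\,p_L(s_Xx,s_Yy)\,dx\,dy+O\Big(\frac{\|F\|_1}L+\frac{\|F\|_\infty}{\sqrt L}\Big).
$$

*Proof.* Put $m=\alpha-\alpha'$. Multiply the two coordinates of $Z_\alpha-Z_{\alpha'}$ by $\sqrt L/2$ and $L^2$. The result is

$$
\Big(\sum_im_iu_i,\ -\sum_i(-1)^i(m_i-m_{i+1})\Delta_i^{-2}\Big)+R(u),\tag{B1}
$$

where $R$ has supremum and Lipschitz constant $O(q)$, with $q=L^{-18}$.

*(a)* Choose a site $j$ with $m_j=0$ next to a site $k$ with $m_k\ne0$. Fix all fields except $u_k$ and $u_j$. The explicit part of (B1) has a triangular Jacobian in these two variables. Its diagonal entries are $\pm1$ and

$$\pm2m_{j+1}\Delta_j^{-3}\pm2m_{j-1}\Delta_{j-1}^{-3}.$$

On $G$, the latter has modulus at least $cL^{-2}$, and the off-diagonal entry is $O(L^6)$. The inverse Jacobian is therefore $O(L^8)$. Second derivatives near $G$ are also $O(L^8)$.

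Tile the $(u_k,u_j)$ square by squares of side $L^{-17}$. On each tile that meets $G$, the full map (B1) is injective and its inverse has Lipschitz constant $O(L^8)$. Summing over the tiles proves (a).

*(b) Regular pairs.* Among the sites $4\le j<L$ divisible by four, let $P$ contain those with $(m_{j-1},m_j,m_{j+1})=(1,1,1)$. Let $Q$ contain those with pattern $(0,0,1)$. Call the pair *regular* if $|P|,|Q|\ge L/500$.

For independent fair bits, the two patterns have probabilities $1/64$ and $1/16$. By Hoeffding's inequality, at most $e^{-cL}\mathcal N^2$ pairs are irregular. By (a), the irregular pairs with $\alpha'\ne\bar\alpha$ contribute $O(e^{-cL}L^C\|F\|_1)$. A pair $\alpha\sim\bar\alpha$ must have $M_\alpha=0$, so such pairs contribute $O(\|F\|_\infty/\sqrt L)$.

For a regular pair, condition on the fields outside $P\cup Q$. Up to a constant, the explicit part of (B1) becomes

$$
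\Big(\sum_{j\in P}u_j,\ \sum_{j\in Q}y_j\Big),\qquad y_j=(u_j-u_{j+1})^{-2},
$$

and all the summands are independent.

*The explicit part.* The density of $y_j$ is a sum over two branches, each equal to $\frac14y^{-3/2}$ on a half-line $y\ge(1\pm u_{j+1})^{-2}$. It has uniformly bounded variation, and it is at least $\frac14y^{-3/2}$ for $y\ge1$. Its characteristic function therefore satisfies

$$
|\chi_j(\tau)|\le C/|\tau|,\qquad|\chi_j(\tau)|\le1-c\min(1,|\tau|^{1/2}).
$$

For the second bound, the law contains a uniform component on whole periods of $e^{\mathrm i\tau y}$. If $|\tau|\le1$, take it on $[2\pi/|\tau|,4\pi/|\tau|]$, where it has weight $c|\tau|^{1/2}$. If $|\tau|>1$, take it inside $[1,1+4\pi]$, where it has weight $c$.

Consequently, $\prod_{j\in Q}|\chi_j(\tau/L^2)|$ is at most $e^{-c|\tau|^{1/2}}$ for $|\tau|\le L^2$, and at most $Ce^{-cL}(L^2/|\tau|)^3$ otherwise. The first coordinate gives a power of $\sin(2\tau/\sqrt L)/(2\tau/\sqrt L)$ with exponent at least $L/500$. Both functions have uniformly bounded integrals against $1+|\tau|$. By Fourier inversion, the explicit part of $Z_\alpha-Z_{\alpha'}$ has a density that is bounded and Lipschitz, uniformly in $L$ and in the conditioning.

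*The remainder.* Choose $j\in P$ and $k\in Q$, and also fix the other fields in $P\cup Q$. On each branch, $v=(u_j,y_k)$ ranges over a half-strip, where its density is bounded and Lipschitz. Also $|du_k/dy_k|\le4$. So (B1) has the form $v+v_0+\tilde R(v)$, where $\tilde R$ has supremum and Lipschitz constant $O(q)$.

Extend $\tilde R$ to the plane by projecting onto the half-strip. Then $v\mapsto v+\tilde R(v)$ is a bi-Lipschitz bijection with Jacobian $1+O(q)$. It changes the density by $O(q)$, except within $O(q)$ of the boundary of the half-strip, where the change is $O(1)$.

Now average over the other fields in $P\cup Q$. Both coordinates of $v_0$ have bounded densities, so the boundary layer contributes $O(q)$ at any given point. In the units of $Z$, the remainder thus changes the density by $O(L^{5/2}q)=o(1/L)$.

*The event $G$.* The same argument applies if we also condition on any three given fields. Each of the $L$ events making up $G^c$ therefore contributes $O(L^{-2})$ to the density. Inserting $1_G$ costs $O(1/L)$.

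Finally, sum over the $O(\mathcal N\mathcal N_s)$ regular pairs with $\alpha\sim\alpha'$ and use $s_Xs_Y=1/\mathcal N_s$. ∎

## Appendix C: Local density of levels

From now on, $\sigma$ is uniformly random and independent of $u$, and $\ell=\log L$. For $f\in C_c^\infty(\mathbb R^2)$ put

$$
f_a(x,y)=a^{-1}f(x/a,y),\qquad\Lambda^a_\sigma(f)=\sum_{\alpha\sim\sigma}f_a(\zeta_\alpha-\zeta_\sigma).
$$

At finite $L$, let $\Gamma_1\le\Gamma_2\le\dots$ be the ordered values of $L|\Delta_i|$, and define $\nu_\Gamma$ as in Sec. III. Each $L|\Delta_i|$ lies below $x$ with probability $x/L+O(L^{-2})$. Disjoint bonds are independent, and two adjacent bonds both do so with probability $O(L^{-2})$. The Poisson approximation for locally dependent events [15] shows that $\Gamma$ converges to the unit-rate process. Moreover,

$$
\mathbb E\sum_j\Gamma_j^{-2}1_{\Gamma_j>K}\le1/K.\tag{C1}
$$

In particular, $\max_\alpha|Y_\alpha|$ is tight. So are $X_\sigma$ and $M_\sigma/\sqrt L$, by their variances.

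**Lemma C.** *For each $f\in C_c^\infty(\mathbb R^2)$, we have $\Lambda^\ell_\sigma(f)-\int f(x,y)\,dx\,\omega_\sigma(dy)\to0$ in probability, where $\omega_\sigma$ is as follows.*

- *If $\lambda=\infty$, then $\omega_\sigma=\rho_\sigma\,dy$, with $\rho_\sigma$ and $1/\rho_\sigma$ tight.*
- *If $\lambda<\infty$, then $\omega_\sigma$ is $\rho_\sigma$ times the law of $\eta-Y_\sigma$ with $\eta\sim\nu_\Gamma$, and*

$$\rho_\sigma=\frac{2\sqrt3}{\pi}\exp\Big(-\frac32X_\sigma^2-\frac{2M_\sigma^2}L\Big).$$

*Proof.* For a real test function $\phi$, define

$$
\|\phi\|_*^2=\frac1{\mathcal N}\sum_M\int\Big|\sum_{\alpha:\,M_\alpha=M}\phi(\zeta_\alpha-z)\Big|^2d^2z .
$$

Let $F$ be the autocorrelation of $\phi$. Expanding the square and applying Lemma B gives

$$
\mathbb E\,1_G\|\phi\|_*^2=\big(1+O(L^{-1/2})\big)\|\phi\|_2^2+\int F(x,y)\,p_L(s_Xx,s_Yy)\,dx\,dy+O(\|\phi\|_1^2/L).\tag{C2}
$$

On a unit square, $\sup|\psi|\le\sum_{i,j\in\{0,1\}}\int|\partial_x^i\partial_y^j\psi|$. Apply this on an $\ell\times1$ rectangle with a corner at each level, and use the Cauchy–Schwarz inequality. With $b=\ell^{-1}1_{[-\ell,0]\times[-1,0]}$, we get

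$$
\frac1{\mathcal N}\sum_\sigma\Big|\sum_{\alpha\sim\sigma}\phi(\zeta_\alpha-\zeta_\sigma)\Big|\le\|b\|_*\sum_{i,j\in\{0,1\}}\|\ell^i\partial_x^i\partial_y^j\phi\|_* .\tag{C3}
$$

By (C2), $\mathbb E1_G\|b\|_*^2\le C$.

*Case $\lambda=\infty$.* Suppose $\int f=0$ and take $\phi=f_\ell$. Each function $\ell^i\partial_x^i\partial_y^j\phi$ has zero integral, bounded $L^1$ norm and squared $L^2$ norm $O(1/\ell)$. Since $p_L$ is Lipschitz, (C2) bounds its mean square by $O(1/\ell+\ell s_X+s_Y+1/L)$, which tends to zero. Then (C3) gives $\Lambda_\sigma^\ell(f)\to0$.

Fix $f^0\ge0$ with integral one and $f^0\ge c$ on $[-1,1]^2$. Put $\rho_\sigma=\Lambda^\ell_\sigma(f^0)$. Applying the previous paragraph to $f-(\int f)f^0$ proves the convergence. Lemma B shows that $\rho_\sigma$ is tight.

For the lower bound, cover the region $|X|,|Y|,|M|/\sqrt L\le K$ by $O(K^3\mathcal N/\ell)$ cells of size $\ell\times1$ in the $\zeta$ coordinates. Cells with fewer than $\delta\ell$ levels contain a fraction $O(K^3\delta)$ of the spectrum. In all other cells, $\rho_\sigma\ge c\delta$. Hence $1/\rho_\sigma$ is tight.

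*Case $\lambda<\infty$.* Fix $\delta>0$ and take $\phi=f_\ell-f_{\delta\mathcal N_s}$. This function and its derivatives have zero $x$-integral for each $y$, and their supports have $s_X|x|=O(\delta)$. Equations (C2) and (C3) give

$$
\mathbb E\,1_G\big|\Lambda_\sigma^\ell(f)-\Lambda_\sigma^{\delta\mathcal N_s}(f)\big|\le C\sqrt\delta+o(1).\tag{C4}
$$

The second statistic is macroscopic. For $|M|\le K\sqrt L$, Stirling's formula shows that the strip $M$ holds $(4/\sqrt{2\pi}+o(1))e^{-2M^2/L}\mathcal N_s$ labels.

Choose $\alpha$ uniformly in such a strip. For fixed $J$, the $J$ bonds with smallest $|\Delta_i|$ are disjoint with probability tending to one. Their occupation numbers are asymptotically independent fair bits. By (C1), these bonds determine $Y_\alpha$ up to an error that vanishes as $J\to\infty$.

Given those occupations, the remaining occupied even sites and odd sites form two independent simple random samples. We use the finite-population central limit theorem [16]: sample sums are asymptotically normal when the population is bounded, its variance stays positive and the sampling fraction tends to $\frac12$. It shows that $X_\alpha$ is asymptotically centred normal with variance $\frac13$.

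The law of $(X_\alpha,Y_\alpha)$ is therefore asymptotic to $N(0,\frac13)\otimes\nu_\Gamma$ in bounded-Lipschitz distance, in probability and uniformly over these strips. It follows that

$$\Lambda_\sigma^{\delta\mathcal N_s}(f)=\int f\,dx\,d\omega_\sigma+O(\delta)+o(1)\quad\text{in probability}.$$

Combine this with (C4) and let $\delta\to0$. ∎

The same argument shows that, given $u$, the law of $(\sqrt3X_\sigma,2M_\sigma/\sqrt L,Y_\sigma)$ is asymptotic to $N(0,1)^{\otimes2}\otimes\nu_\Gamma$. Hence, for $\lambda<\infty$,

$$
(\rho_\sigma,Y_\sigma)\ \text{is asymptotically distributed as}\ \big(2\sqrt3\,U/\pi,\ \eta_0\big).\tag{C5}
$$

## Appendix D: The Poisson limit

Let $\Pi_\sigma(u)=\{\zeta_\alpha-\zeta_\sigma:\alpha\sim\sigma,\ \alpha\ne\sigma\}$. Perturb the disorder by setting

$$u'=u+\ell s_Xg,$$

where $g$ is an independent standard Gaussian vector in $\mathbb R^L$. The laws of $u$ and $u'$ differ in total variation by $O(L\ell s_X)\to0$. It therefore suffices to prove the limit theorems at $u'$.

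**Lemma D.** *Let $\sigma,\sigma'$ be independent uniform labels. Given $(u,\sigma,\sigma')$, the processes $\Pi_\sigma(u')$ and $\Pi_{\sigma'}(u')$ are asymptotically independent Poisson processes with intensities $dx\,\omega_\sigma(dy)$ and $dx\,\omega_{\sigma'}(dy)$, evaluated at $u$. More precisely, the Prokhorov distance between the two joint laws, for the vague topology, tends to zero in probability.*

*Proof.* **Motion of the levels.** Put $g_\alpha=L^{-1/2}\sum_i(2\alpha_i-1)g_i$. These are standard normal variables with covariances

$$q_{\alpha\alpha'}=L^{-1}\sum_i(2\alpha_i-1)(2\alpha'_i-1).$$

On $G\cap\{|g|\le2\sqrt L\}$ we have, uniformly in $\alpha$,

$$
\zeta_\alpha(u')=\zeta_\alpha(u)+(\ell g_\alpha,0)+o(1).\tag{D1}
$$

Indeed, the remainder in $X_\alpha$ contributes $O(\ell L^{-19})$. Near $G$, $Y_\alpha$ has Lipschitz constant $O(L^5)$, while $s_X/s_Y\le\max(\beta,1/\mathcal N_s)\le L^{-800}$.

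**Truncation.** Fix a bounded observation window, and write $(x_\alpha,y_\alpha)=\zeta_\alpha(u)-\zeta_\sigma(u)$. For a large constant $K$, the *box* of $\sigma$ consists of the labels $\alpha\sim\sigma$ with $|x_\alpha|\le K\ell$ and $|y_\alpha|\le K$.

By (D1), only levels with bounded $y_\alpha$ can enter the window. Since $g_\alpha-g_\sigma$ has variance at most 4, a level with $|x_\alpha|>K\ell$ enters it with probability at most $C\ell^{-1}e^{-x_\alpha^2/(9\ell^2)}$. By Lemma B, the expected number of such arrivals on $G$ is $O(e^{-cK^2})+o(1)$. We may therefore keep only the two boxes, and let $K\to\infty$ at the end.

**Decorrelation.** Call a centre *crowded* if its doubled box holds more than $\ell^2$ labels. By Lemma B, this has probability $o(1)$. Each label lies in the boxes of at most $\ell^2$ uncrowded centres.

Call a pair *correlated* if $|q_{\alpha\alpha'}|>L^{-1/4}$; this includes $\alpha=\alpha'$. By Hoeffding's inequality for sampling without replacement, at most $2e^{-\sqrt L/4}\mathcal N^2$ pairs are correlated. So the probability that both centres are uncrowded and a correlated pair joins their boxes is at most $2\ell^4e^{-\sqrt L/4}$.

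Within one box, we may assume $M_\sigma\ne0$, which excludes complementary pairs. By Lemma B(a), the expected number on $G$ of correlated pairs of distinct, non-complementary labels within a doubled box of each other is at most $L^Ce^{-\sqrt L/4}\mathcal N$. Each such pair affects at most $\ell^2$ uncrowded centres.

With probability tending to one, the two boxes are therefore disjoint, hold at most $2\ell^2$ labels, and contain no correlated pair of distinct labels. The covariance matrix of their $g_\alpha$ then differs from the identity by at most $2\ell^2L^{-1/4}$ in Hilbert–Schmidt norm. By Pinsker's inequality, we may replace these variables by independent standard normals, at a total variation cost $o(1)$.

**Independent displacements.** Condition also on $g_\sigma$ and $g_{\sigma'}$. The two configurations are now independent, and each consists of independent points. Each point hits the window with probability $O(1/\ell)$.

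Let $\varphi$ be the standard normal density, and let $\psi$ be a smooth test function supported in the window. The mean of $\sum\psi$ over the first configuration is

$$
\sum_{\alpha\in\text{box},\ \alpha\neq\sigma}\int\psi(x,y_\alpha)\,\ell^{-1}\varphi\Big(g_\sigma+\frac{x-x_\alpha}\ell\Big)dx .
$$

By Lemma C, this equals

$$\int\psi\,dx\,d\omega_\sigma\cdot\int_{-K}^K\varphi(g_\sigma-s)\,ds+o(1)\quad\text{in probability}.$$

The last factor tends to one as $K\to\infty$. The Laplace functional is a product of factors $1-O(1/\ell)$, so it is asymptotic to the Poisson one. Tightness of $\omega_\sigma$ completes the proof. ∎

Let $\Psi$ be a bounded function of configurations that is almost surely continuous under the limiting Poisson laws. Expanding a square and applying Lemma D to the two resulting centres gives

$$
\frac1{\mathcal N}\sum_\sigma\Big[\Psi\big(\Pi_\sigma(u')\big)-\mathbb E_{\mathrm{Poisson}(dx\,\omega_\sigma)}\Psi\Big]\to0\quad\text{in }L^2.\tag{D2}
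$$

**Proof of Theorem 2.** By (3), eigenvalue differences within a strip are

$$
\delta_E\,(x+\mathrm i\kappa s_Y^2y)+O(h^{-L/2}),\qquad(x,y)\in\Pi_\sigma,\qquad\delta_E=h\sqrt L\,s_X/2 .
$$

Under (2), $2^{-L}\le\delta_E\to0$. Different strips are at distance at least $\gamma$. Thus any fixed number of nearest neighbours can be read from $\Pi_\sigma$. For $\lambda<\infty$, we also use here that $\max_\alpha|Y_\alpha|$ is tight. In the limiting processes, distances to the origin are almost surely distinct and nonzero, so (D2) applies to continuous functions of (4).

If $\lambda=\infty$, then $\kappa s_Y^2=1$ and the limit is a homogeneous planar process. Its ratios do not depend on $\rho_\sigma$. Given $z_2$, the point $z_1$ is uniform in the disc of radius $|z_2|$. This proves part 1.

If $\lambda<\infty$, then $\kappa s_Y^2\to4\lambda$. Multiply all points by $\rho_\sigma$, which leaves the ratios unchanged. The real parts then have unit rate, and the imaginary parts are $4\lambda\rho_\sigma(\eta_j-Y_\sigma)$. Equation (C5) and the convergence of $\Gamma$ give (5), which proves part 2.

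For $\lambda=0$, the process (5) lies on the real line and does not depend on $\Gamma$. Given $z_2$, the point $z_1$ is uniform on $(-|z_2|,|z_2|)$. This proves part 3. ∎

**Proof of Theorem 1.** Here $\tau_H=1/\delta_E$. On $\Omega$, Plancherel's identity and (3) show that the smoothed DSFF equals $\|f\|_*^2/\|f\|_2^2+o(1)$. Since $\int f=0$, equation (C2) gives

$$
\mathbb E\,1_G\|f\|_*^2=\|f\|_2^2+o(1).\tag{D3}
$$

For a matching lower bound in probability, let the disc of radius $R$ about the origin contain the support of $f$. For a configuration $\Pi$, put $\Pi^0=\Pi\cup\{0\}$ and

$$
\Phi(\Pi)=\int_{|z|\le R}\frac{\big|\sum_{\zeta\in\Pi^0}f(\zeta-z)\big|^2}{\#\{\zeta\in\Pi^0:|\zeta-z|\le R\}}\,d^2z .
$$

This functional is nonnegative and continuous, and $\|f\|_*^2=\mathcal N^{-1}\sum_\sigma\Phi(\Pi_\sigma)$ exactly. For a Poisson process of constant intensity $\rho$, the Mecke formula gives

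$$\rho\,\mathbb E\Phi=\mathbb E\Big|\sum_\zeta f(\zeta)\Big|^2=\rho\|f\|_2^2.$$

Apply (D2) to $\min(\Phi,K)$ and let $K\to\infty$, using the tightness of $\rho_\sigma$ and $1/\rho_\sigma$. We obtain $\|f\|_*^2\ge\|f\|_2^2-o(1)$ in probability. Together with (D3) and nonnegativity, this forces $1_G\|f\|_*^2\to\|f\|_2^2$ in $L^1$. Since $\mathbb P(\Omega)\to1$, the theorem follows. ∎
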